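# Isolated points of the unitary dual of complex classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the isolated points of the unitary dual of $\mathrm{Sp}_{2n}(\mathbb C)$ and $\mathrm{SO}_N(\mathbb C)$, in every rank. They are unipotent representations attached to rigid nilpotent orbits. They are singled out by explicit conditions on the partition of the orbit and on a character of its component group. When these conditions fail, we place the representation at the end of a complementary series. When they hold, we show that it has no extension with any irreducible unitary representation. The proof uses Barbasch's classification of the unitary dual.

## 1. Introduction

Let $G$ be a complex symplectic or special orthogonal group, regarded as a real Lie group, and let $\widehat G$ be its unitary dual with the Fell topology. Our purpose is to list the isolated points of $\widehat G$.

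For the trivial representation, isolation is Kazhdan's property (T) [Ka]. The systematic study of other isolated points goes back to Wang [W]. They are the unitary representations that no deformation reaches, and each of them splits off a direct factor of $C^*(G)$.

For general linear groups the question is settled by the work of Vogan [V1] and Tadić [T]. Vogan [V3] treated the cohomological representations of real groups, and Muić and Tadić [MT] treated the unramified representations of split classical $p$-adic groups. For complex groups, Duflo's classification in rank two [D] already exhibits a nontrivial isolated representation of $\mathrm{Sp}_4(\mathbb C)$. Wong and Zhang [WZ] point out isolated genuine representations of the spin groups. Barbasch [B1] determined $\widehat G$ as a set for the groups considered here, and it follows from his work that an isolated point is unipotent. One must still decide which unipotent representations are limits of complementary series. To our knowledge this had not been done.

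Let us describe the answer (Theorem 4.3). A unipotent representation $\pi(\mathcal O,\eta)$ is attached to a nilpotent orbit $\mathcal O$ and a character $\eta$ of its component group. Let $m_k$ be the number of Jordan blocks of size $k$, and let $r$ be the largest size. The reductive centralizer has a factor $\mathrm O_{m_k}$ or $\mathrm{Sp}_{m_k}$ for each $k$, and $\eta$ puts a sign on each orthogonal factor. Then $\pi(\mathcal O,\eta)$ is isolated exactly when:

- all the sizes $1,\dots,r$ occur;
- no factor is $\mathrm O_2$ or $\mathrm O_4$;
- $m_r$ is neither $2$ nor $3$;
- the two neighbours of each factor $\mathrm{Sp}_2$ carry opposite signs, the size $0$ counting as $+$.

Isolation is therefore not a property of the orbit. Nor is it governed by property (T) for the centralizer: factors $\mathrm O_3$ are harmless below the top, and a factor $\mathrm{Sp}_2$ can be neutralized by a sign. The odd oscillator representation of $\mathrm{Sp}_4(\mathbb C)$ is the first instance of this. The explanation is geometric. An extension with another unitary representation can only come from an orbit of dimension $\dim\mathcal O+2$, and it is then visible on a surface transverse to $\mathcal O$.

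The article is arranged as follows. The second section fixes notation and recalls Losev's restriction functor and Vogan's criterion for isolation. The third collects what we need about nilpotent orbits, chiefly from Kraft and Procesi. In the fourth we quote the results of Barbasch and of Losev, Mason-Brown and Matvieievskyi on which everything rests, and we state the theorem. The fifth contains two lemmas on induction. The sixth reduces the problem to rigid orbits, a step which is in substance in [B1] and [LMM]. The new arguments are in the seventh section, which identifies constituents at the ends of certain complementary series, and in the eighth, which proves the vanishing of extensions. In the last section we obtain the converse of Vogan's criterion for these groups, and we determine which isolated points lie in Arthur packets.

## 2. Notation and generalities

### 2.1. Harish-Chandra bimodules

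Let $G$ be a connected complex reductive group with maximal compact subgroup $K$. We identify $\mathfrak g$ with $\mathfrak g^*$ and put $U=U(\mathfrak g)$.

For a closed subgroup $H\subset G$, a $(U,H)$-module is a left $U$-module with a rational action of $H$ for which the action map is equivariant. The Harish-Chandra modules of the real group $G$ are the $(U,G)$-modules of finite length. They are $U$-bimodules, so an infinitesimal character is a pair $(\lambda,\lambda')$. All groups $\mathrm{Ext}^1$ without subscript are taken in the category of $(U,G)$-modules.

We write $\mathrm{Ind}$ for normalized parabolic induction, and $\chi_{a,b}(z)=z^a\bar z^b$ for $a-b\in\mathbb Z$.

Let $J(\lambda)$ be the maximal ideal of $U$ with infinitesimal character $\lambda$. We shall use the following standard fact repeatedly.

**(2.1)** If $X$ is irreducible with infinitesimal character $(\lambda,\lambda)$, its associated variety contains that of $J(\lambda)$. Equality holds only if $J(\lambda)$ annihilates $X$ on both sides.

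### 2.2. Restriction to a slice

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple, $R$ its centralizer, and $\Sigma=e+\mathfrak g^f$. The action map $G\times\Sigma\to\mathfrak g$ is smooth.

Losev [Lo, §§3.3–3.4] constructs an exact tensor functor $X\mapsto X_\dagger$ from Harish-Chandra bimodules to $R$-equivariant bimodules over the $W$-algebra $\mathcal W=U_\dagger$. A good filtration of $X$ gives one of $X_\dagger$, and
$$\mathrm{gr}\,X_\dagger=(\mathrm{gr}\,X)|_\Sigma ,$$
with the Kazhdan grading. This identification is compatible with $R$ and with products.

### 2.3. A result of Vogan

The following criterion comes from [V3]. We include a proof of the form that we use.

**Lemma 2.1.** *Let $G$ be semisimple and $\pi\in\widehat G$. If $\mathrm{Ext}^1(\pi,\pi')=0$ for every $\pi'\in\widehat G$, then $\pi$ is isolated.*

*Proof.* Let $\pi_n\to\pi$, and fix a unit vector $v\in\pi$ of some $K$-type $\tau_0$. There are unit vectors $v_n\in\pi_n$ of type $\tau_0$ whose diagonal coefficients converge to that of $v$, uniformly on compact sets. The infinitesimal characters then converge. By elliptic regularity, so do all derivatives of these coefficients.

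For each $K$-type $\tau$, the dimension of $\pi_n(\tau)$ is at most $(\dim\tau)^2$. The norm on $\pi_n(\tau)$ of an element of the Lie algebra is bounded in terms of $\tau$ and the Casimir eigenvalue. Passing to a subsequence, we may identify each $\pi_n(\tau)$, for $n$ large, with a fixed unitary $K$-module $H(\tau)$, and assume that the matrices of the Lie algebra converge.

The limit $H=\bigoplus H(\tau)$ is an admissible unitary module with an infinitesimal character. It is therefore a finite sum of irreducible unitary modules, and $\mathrm{Ext}^1(\pi,H)=0$. A limit point of the $v_n$ generates a copy of $\pi$ in $H$.

Resolve $\pi$ by projective modules induced from finite-dimensional $K$-modules $F_i$. The complexes
$$\mathrm{Hom}_K(F_0,\pi_n)\to\mathrm{Hom}_K(F_1,\pi_n)\to\mathrm{Hom}_K(F_2,\pi_n)$$
converge to the analogous complex for $H$, which is exact in the middle. The two ranks are lower semicontinuous, and their sum is at most the middle dimension. So both ranks are eventually those of the limit. Hence $\dim\mathrm{Hom}(\pi,\pi_n)=\dim\mathrm{Hom}(\pi,H)>0$, and $\pi_n\simeq\pi$ for $n$ large. ∎

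## 3. The classical groups and their nilpotent orbits

### 3.1. Partitions

From now on $G$ is $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$, and $N=\dim V$. We assume $N\ge2$ in the first case and $N\geq3$ in the second. Smaller groups are allowed as factors of Levi subgroups.

For a nilpotent orbit $\mathcal O$, let $m_k$ be the multiplicity of $k$ in its partition and $r$ the largest part. The *columns* are the numbers $c_k=\sum_{j\ge k}m_j$.

Call $k\geq 1$ *orthogonal* if $G$ is symplectic and $k$ is even, or if $G$ is orthogonal and $k$ is odd. Call it *symplectic* otherwise. In the full isometry group of $V$, the centralizer of an $\mathfrak{sl}_2$-triple through $e\in\mathcal O$ is
$$\prod_{k\text{ orthogonal}}\mathrm O_{m_k}\times\prod_{k\text{ symplectic}}\mathrm{Sp}_{m_k}.$$
The group $R$ is its intersection with $G$, and $A(\mathcal O)=R/R^0$.

For $k$ orthogonal with $m_k>0$, let $s_k$ be a reflection in $\mathrm O_{m_k}$. It acts by $-1$ on one Jordan block of size $k$ and by $1$ on the others. We put $s_0=1$.

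If $G$ is symplectic, the $s_k$ with $k\ge1$ form a basis of $A(\mathcal O)$ over $\mathbb Z/2$. If $G$ is orthogonal, $A(\mathcal O)$ consists of the products of an even number of them. For $k$ symplectic we set
$$z_k=s_{k-1}s_{k+1}\in R$$
whenever both factors are defined.

### 3.2. Induced orbits

Let $P$ be a parabolic subgroup with nilradical $\mathfrak n$ and Levi factor
$$L=\mathrm{GL}_{a_1}\times\dots\times \mathrm{GL}_{a_s}\times G^-,$$
and let $\mathcal O^-$ be a nilpotent orbit of $G^-$. The map
$$\mu:\ Y=G\times^P(\overline{\mathcal O^-}+\mathfrak n)\longrightarrow\mathfrak g \tag{3.1}$$
is projective, and generically finite onto the closure of the induced orbit.

Suppose $s=1$ and $a_1=a$. A point of $Y$ is then a pair $(E,x)$, where $E\subset\ker x$ is isotropic of dimension $a$ and $x$ induces on $E^\perp/E$ an element of $\overline{\mathcal O^-}$. In terms of columns, the usual rule for induction ([CM, Ch. 7], [N]) reads as follows.

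The orbit $\mathcal O$ is induced from $\mathcal O^-$ exactly when the partition of $\mathcal O^-$ is obtained by deleting two columns $c_k,c_{k+1}$ of $\mathcal O$, with $k\le r$ and $2a=c_k+c_{k+1}$, in one of two situations.

- **(I)** $m_k=0$. Then $\mu$ is birational, and the point above $x\in\mathcal O$ is given by $E=\ker x\cap\operatorname{im}x^k$.
- **(II)** $k$ is orthogonal and $m_k=2$. A point above $x$ is obtained by adding to $\ker x\cap\operatorname{im}x^k$ the line of $\ker x$ defined by an isotropic line in the multiplicity space $\mathbb C^{m_k}$.

For very even partitions, the class of $P$ or of $\mathcal O^-$ must be chosen suitably. An orbit is *rigid* if it is not induced. This means that $m_k>0$ for all $k\le r$, and $m_k\ne2$ for $k$ orthogonal.

The stabilizer of $(E,x)$ acts on $E^\perp/E$, which gives a homomorphism $\varphi$ to $A(\mathcal O^-)$. In passing to $E^\perp/E$, a block of size $j>k$ loses its two ends, and a block of size $j<k$ is unchanged. Working in the full isometry groups, we therefore have
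$$\varphi(s_j)=s_{j-2}\quad(j>k),\qquad \varphi(s_j)=s_j\quad (j<k). \tag{3.2}$$

We call $\mathcal O$ *basic* if $m_k>0$ for every orthogonal $k\le r$. Rigid orbits are basic. A deletion turns a basic orbit into a basic orbit, since it either omits one orthogonal multiplicity or adds two consecutive ones.

### 3.3. Degenerations of codimension two

**Lemma 3.1.** *Let $\mathcal O$ be rigid. Its boundary has codimension at least $4$. The orbits $\mathcal O^+$ with $\mathcal O\subset\overline{\mathcal O^+}$ and $\dim\mathcal O^+=\dim\mathcal O+2$ are obtained by the following replacements of parts.*

| Case | Hypothesis | Replacement |
|---|---|---|
| A | $k$ symplectic, $m_k=2$ | $(k,k)\to(k+1,k-1)$ |
| B | $k$ orthogonal, $m_k=4$ | $(k,k,k,k)\to(k+1,k+1,k-1,k-1)$ |
| C | $k=r$ orthogonal, $m_k=3$ | $(k,k,k)\to(k+2,k-1,k-1)$ |

*Each irreducible component of $S=\Sigma\cap\overline{\mathcal O^+}$ is a normal surface with a singularity of type $A_1$ at $e$.*

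- *In case A, $S=e+\mathcal N$, where $\mathcal N$ is the nilpotent cone of the factor $\mathfrak{sp}_2$ of $\operatorname{Lie}R$.*
- *In case B, each component is $e+\mathcal N$, where $\mathcal N$ is the nilpotent cone of a simple factor of $\mathfrak{so}_4$.*
- *In case C, $S$ is irreducible.*

*Proof.* By Kraft and Procesi [KP], erasing common first rows and columns preserves the singularity, and reduces a degeneration of codimension two to one of
$$(2)>(1,1),\qquad(2n)>(2n-2,2)\ \ (n\geq 2),\qquad(2n+1)>(2n-1,1,1),$$
$$(2n+1,2n+1)>(2n,2n,2),\qquad(2n,2n)>(2n-1,2n-1,1,1).$$
What remains of a rigid partition contains every integer from $1$ to its largest part. None of the larger partitions has this property, which gives the first assertion.

Among the smaller partitions, only $(1^2)$, $(1^3)$ and $(1^4)$ have it. They occur in $\mathfrak{sp}_2$, $\mathfrak{so}_3$ and $\mathfrak{so}_4$, with singularities $A_1$, $A_1$ and $A_1\cup A_1$ for the orbits of the full isometry group.

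Suppose $k-1$ columns were erased. The erased rows are shared with $\mathcal O^+$, so they have length at least $k+1$, and at least $k+2$ in the case of $\mathfrak{so}_3$. This determines $m_k$. In the case of $\mathfrak{so}_3$ it also gives $m_{k+1}=0$, hence $k=r$.

Finally, in cases A and B, the Clebsch–Gordan rule shows that $e+n$ has the partition of $\mathcal O^+$ for $0\ne n\in\mathcal N$. The surfaces $e+\mathcal N$ thus account for all the branches. ∎

## 4. Unipotent representations and statement of the theorem

Let $\mathcal O$ be basic. Following [B2, §2], we form $\lambda_{\mathcal O}$ by taking, for each column, the coordinates
$$\tfrac{c_k}2,\ \tfrac{c_k}2-1,\ \dots>0\quad(k\text{ symplectic}),\qquad \tfrac{c_k}2-1,\ \tfrac{c_k}2-2,\ \dots\ge0\quad(k\text{ orthogonal}).$$
Signs of coordinates may be ignored, because $\lambda_{\mathcal O}$ has a zero coordinate when $G=\mathrm{SO}_{2n}$.

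Let $\langle a,\nu\rangle=(\nu+\frac{a-1}2,\dots,\nu-\frac{a-1}2)$ be the segment of length $a$ and centre $\nu$. If $m_k$ is even and $2a=c_k+c_{k+1}$, the columns $c_k,c_{k+1}$ together contribute
$$\Big\langle a,\tfrac{m_k+2}4\Big\rangle\quad(k\text{ symplectic}),\qquad\Big\langle a,\tfrac{m_k-2}4\Big\rangle\quad(k\text{ orthogonal}). \tag{4.1}$$

Let $\widehat{\mathcal O}=G/G_e^0$. The variety $\operatorname{Spec}\mathbb C[\widehat{\mathcal O}]$ has symplectic singularities. In particular it has rational singularities and is Cohen–Macaulay. For a character $\eta$ of $A(\mathcal O)$, let $\mathcal L_\eta$ be the associated line bundle on $\mathcal O$.

The next two theorems are quoted without proof.

**Theorem 4.1** (Barbasch [B1], [B2, §2]; Losev, Mason-Brown and Matvieievskyi [LMM, Chs. 6, 8, 10]). *Let $\mathcal O$ be basic.*

*(i) There is a filtered algebra $\mathcal A(\mathcal O)$, with commuting actions of $G$ and $A(\mathcal O)$, such that $\mathrm{gr}\,\mathcal A(\mathcal O)=\mathbb C[\widehat{\mathcal O}]$. The kernel of $U\to\mathcal A(\mathcal O)$ is $J(\lambda_{\mathcal O})$, and its associated variety is $\overline{\mathcal O}$.*

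*(ii) The $A(\mathcal O)$-isotypic components $\pi(\mathcal O,\eta)$ of $\mathcal A(\mathcal O)$ are irreducible and unitary, and $\mathrm{gr}\,\pi(\mathcal O,\eta)=\Gamma(\mathcal O,\mathcal L_\eta)$. They exhaust the irreducible modules annihilated on both sides by $J(\lambda_{\mathcal O})$.*

*(iii) For $a\ge1$, the associated variety of $J(\langle a,0\rangle\cup\lambda_{\mathcal O})$ is the closure of the orbit induced from $\mathcal O$ on $\mathrm{GL}_a\times G$.*

Here $\mathcal A(\mathcal O)$ is the canonical quantization of [LMM]. Part (iii) is their maximality theorem, applied to the cover birationally induced from $\widehat{\mathcal O}$. Note that $\pi(\mathcal O,1)=U/J(\lambda_{\mathcal O})$, and that $\pi(\mathcal O,\eta)_\dagger$ is a line on which $R$ acts by $\eta$.

**Theorem 4.2** (Barbasch [B1]). *Every $\pi\in\widehat G$ is isomorphic to an irreducible induced representation $\mathrm{Ind}_P^G(\chi\otimes\pi(\mathcal O^-,\eta^-))$, where $\mathcal O^-$ is basic and $\chi$ is a character of the general linear factors of $L$. If $P\neq G$, then $\pi$ is unitarily induced or belongs to a complementary series, and so is not isolated.*

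Barbasch attaches unipotent representations to all orbits. Those of a non-basic orbit are irreducibly and unitarily induced from those of a basic one [B2, §2], and we have absorbed this induction into $\chi$. The inequalities that describe the complementary series will not be needed.

We can now state the main result. Its proof occupies Sections 5 to 8.

**Theorem 4.3.** *The isolated points of $\widehat G$ are the representations $\pi(\mathcal O,\eta)$ such that $\mathcal O$ is rigid and:*

*(a) $m_k\ne4$ for every orthogonal $k$;*

*(b) $m_r\notin\{2,3\}$;*

*(c) $\eta(z_k)=-1$ for every symplectic $k<r$ with $m_k=2$.*

**Example 4.4.** For $\mathcal O=\{0\}$ we recover property (T), with the exceptions $\mathrm{Sp}_2$, $\mathrm{SO}_3$ and $\mathrm{SO}_4$. In small rank the nontrivial isolated points are the following.

| $G$ | Nontrivial isolated points |
|---|---|
| $\mathrm{Sp}_4$ | $(2,1^2)$ with $\eta\ne1$ (Duflo's representation) |
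| $\mathrm{Sp}_6,\ \mathrm{Sp}_8,\ \mathrm{Sp}_{10}$ | the two oscillator representations |
| $\mathrm{Sp}_{12}$ | the two oscillator representations, and $(2^5,1^2)$ with $\eta\neq1$ |
| $\mathrm{SO}_5,\ \mathrm{SO}_6,\ \mathrm{SO}_7$ | none |
| $\mathrm{SO}_8$ | $(3,2^2,1)$ with $\eta\ne1$ |
| $\mathrm{SO}_9$ | $(2^4,1)$ |
| $\mathrm{SO}_{10}$ | $(3,2^2,1^3)$ with $\eta\ne1$ |

**Example 4.5.** Take the orbit $(4,3,3,2,1,1)$ of $\mathrm{Sp}_{14}$. Here $z_1=s_2$ and $z_3=s_2s_4$. Of the four representations, only the one with $(\eta(s_2),\eta(s_4))=(-1,1)$ is isolated. The one with signs $(1,-1)$ has the same annihilator and the same central character.

## 5. Induction lemmas

### 5.1. An algebraic model

We keep the notation of (3.1), with $\mathcal O^-$ basic, and put $\tau=\chi\otimes\pi(\mathcal O^-,\eta^-)$. Let $\kappa$ be the algebraic character through which $L$ acts on the bimodule $\chi$. For $\chi=\chi_{a,b}\circ\det$ it is $\det^{a-b}$.

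Form the $(U,P)$-module and the $(U,G)$-module
$$M(\tau)=U\otimes_{U(\mathfrak p)}\tau,\qquad \operatorname{ind}\tau=(\mathbb C[G]\otimes M(\tau))^P,$$
where the left action of $\mathfrak l$ on $\tau$ is shifted by $-\rho(\mathfrak n)$.

The module $\mathrm{gr}\,M(\tau)$ is the pull-back of $\kappa\otimes\Gamma(\mathcal O^-,\mathcal L_{\eta^-})$ along $\mathfrak p\to\mathfrak l$. It is therefore a maximal Cohen–Macaulay module on $\overline{\mathcal O^-}+\mathfrak n$. Let $\mathcal F$ be the corresponding $G$-equivariant sheaf on $Y$. On the smooth open set
$$Y^0=G\times^P(\mathcal O^-+\mathfrak n)$$
it is the product of the line bundle defined by $\kappa$ and a flat line bundle with finite monodromy.

We say that $P$ is *adapted* if $\kappa$ defines a nef line bundle on $G/P$. Given $L$ and $\chi$, some $P$ is adapted.

**Lemma 5.1.**

*(i) For every $(U,G)$-module $X$, the natural map $\mathrm{Ext}^1(X,\operatorname{ind}\tau)\to\mathrm{Ext}^1_{U,P}(X,M(\tau))$ is injective.*

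*(ii) If $P$ is adapted, then $\mathrm{gr}\operatorname{ind}\tau=\Gamma(Y,\mathcal F)$, and $\operatorname{ind}\tau$ has the same composition factors as $\mathrm{Ind}_P^G\tau$.*

*Proof.* (i) Induction from $P$ to $G$ is right adjoint to restriction. If an extension $X'$ of $X$ by $\operatorname{ind}\tau$ has zero image, the counit $\operatorname{ind}\tau\to M(\tau)$ extends to $X'$. The adjoint of this extension is a retraction $X'\to\operatorname{ind}\tau$.

(ii) The variety $\widehat Y=G\times^P(\operatorname{Spec}\mathbb C[\widehat{\mathcal O^-}]\times\mathfrak n)$ has rational singularities and trivial canonical bundle. It is projective and generically finite over an affine variety. By the Kawamata–Viehweg theorem, the line bundle defined by $\kappa$ has no higher cohomology on $\widehat Y$.

The sheaf $\mathcal F$ is a summand of the direct image of this line bundle under the finite map $\widehat Y\to Y$. Hence $H^i(Y,\mathcal F)=0$ for $i>0$. This gives the first assertion, together with $R^i\operatorname{ind}\tau=0$ for $i>0$.

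It remains to see that $\sum(-1)^i[R^i\operatorname{ind}\tau]=[\mathrm{Ind}\,\tau]$. This is the classical comparison of cohomological and real induction for complex groups (compare [LMM, Appendix A]). Both sides are additive in $\tau$ and transitive in $P$, and principal series span the Grothendieck group. So we may assume that $P$ is a Borel subgroup and $\tau$ is a character $(\lambda,\lambda')$.

Then $M(\tau)$ is a Verma module. When it is irreducible, it is isomorphic to the dual Verma module, which is coinduced from the torus. In that case the higher derived functors vanish and $\operatorname{ind}\tau$ is the principal series. For fixed $\lambda-\lambda'$, the trace of an element of the Hecke algebra on either side is polynomial in $\lambda$. The equality therefore holds for all $\lambda$. ∎

**Remark 5.2.** If $\kappa=1$, then $\operatorname{ind}(\chi\otimes\mathcal A(\mathcal O^-))$ is the induced Dixmier algebra of [V2] and [LMM]. It is a filtered algebra with associated graded $\mathbb C[\widehat Y]$, and $A(\mathcal O^-)$ acts on it. Its invariants form an algebra $\operatorname{ind}(\chi\otimes\pi(\mathcal O^-,1))$, and each $\operatorname{ind}(\chi\otimes\pi(\mathcal O^-,\eta^-))$ is a filtered module over this algebra.

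### 5.2. Some complementary series

**Lemma 5.3.** *Suppose that the basic orbit $\mathcal O^-$ is obtained from an orbit $\mathcal O^+$ by a deletion of type (I). Put*
$$I(\nu)=\mathrm{Ind}_P^G\big(\chi_{\nu,\nu}\circ{\det}_a\otimes\pi(\mathcal O^-,\eta^-)\big).$$
*The constituents of $I(\frac12)$ are unitary and not isolated. If $I(\frac12)$ is irreducible, the same holds for the constituents of $I(1)$.*

*Proof.* Since $\mu$ is birational, $I(\nu)$ has multiplicity one along $\mathcal O^+$, by Lemma 5.1. By Theorem 4.1(iii) and (2.1), every constituent of $I(0)$ has associated variety $\overline{\mathcal O^+}$. So $I(0)$ is irreducible, and it is unitary.

If $2\nu\notin\mathbb Z$, no root of $\mathfrak n$ is integral on the infinitesimal character. Then $I(\nu)$ is irreducible by [B1, Cor. 2.9].

Some element of $G$ normalizes $L$, inverts $\det_a$, and acts on $G^-$ by an isometry. The only possible exception is $\mathrm{GL}_a\subset\mathrm{SO}_{2a}$ with $a$ odd, and that induction is of type (II). Isometries preserve $\lambda_{\mathcal O^-}$, $\mathcal O^-$ and $\eta^-$, hence also $\pi(\mathcal O^-,\eta^-)$. So $I(\nu)$ is Hermitian when $\nu$ is real and $I(\nu)$ is irreducible.

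By continuity of the form, $I(\nu)$ is unitary for $0\le\nu<\frac12$. If $I(\frac12)$ is irreducible, it is unitary for $0\le\nu<1$. Every constituent at the end of such an interval is unitary and is a limit of the $I(\nu)$ ([Mi], [V3]). ∎

## 6. Reduction to rigid orbits

**Proposition 6.1.** *If $\mathcal O$ is basic and not rigid, no $\pi(\mathcal O,\eta)$ is isolated.*

*Proof.* The orbit admits a deletion at some index $k$. Let $\mathcal O^-$ be the result.

Suppose that $X=\operatorname{ind}(\chi\otimes\pi(\mathcal O^-,\eta^-))$, with $P$ adapted, has infinitesimal character $(\lambda_{\mathcal O},\lambda_{\mathcal O})$. By (2.1), its constituents are among the $\pi(\mathcal O,\eta)$. They can be read from the $R$-module
$$X_\dagger\simeq\bigoplus_{y\in\mu^{-1}(e)}\mathcal F_y .$$

**Type (II).** By (4.1) we may take $\chi=1$. Let $y$ be the point above $e$ described in §3.2. Its stabilizer $R_y$ consists of the elements of $R$ whose $k$-th component lies in $\mathrm{SO}_2$.

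By (3.2), $\varphi$ is injective on $R_y/R^0$. Given $\eta$, we can therefore choose $\eta^-$ with $\eta|_{R_y}=\eta^-\circ\varphi$. Then $\eta$ occurs in $X_\dagger$, so $\pi(\mathcal O,\eta)$ is a constituent of a unitarily induced representation. Twisting by $|\det|^{it}$ shows that it is not isolated.

**Type (I).** Here $k$ is symplectic and $k<r$. By (4.1) we may take
$$\chi=\chi_{\frac12,\frac12}\circ\det\qquad\text{or}\qquad\chi=\chi_{\frac\epsilon2,-\frac\epsilon2}\circ\det,$$
with $\epsilon=\pm1$ chosen so that $P$ is adapted.

In both cases $X_\dagger$ is a line, so $X$ is irreducible. The group $R$ acts on this line by $\eta^-\circ\varphi$ in the first case, and by $(\eta^-\circ\varphi)\det_E$ in the second.

By (3.2), the kernel of $\varphi$ on $A(\mathcal O)$ is $\{1,z_k\}$. Moreover $\det_E(z_k)=-1$. Hence every $\eta$ arises from one of the two choices. In the first case $X=I(\frac12)$, and Lemma 5.3 applies. In the second case $\chi$ is unitary. ∎

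**Remark 6.2.** We have shown in passing that $I(\frac12)$ is irreducible in Lemma 5.3 whenever $\mathcal O^+$ is basic.

## 7. Ends of complementary series

**Proposition 7.1.** *Let $\mathcal O$ be rigid, and suppose that one of the cases A, B, C of Lemma 3.1 occurs at $k$. In case A with $k<r$, assume moreover that $\eta(z_k)=1$. Then $\pi(\mathcal O,\eta)$ is not isolated.*

*Proof.* The orbit $\mathcal O^+$ has no part equal to $k$. Let $\mathcal O^-$ be obtained from it by the deletion of type (I) at $k$. Inspection of the multiplicities shows that $\mathcal O^-$ is rigid.

In cases A and B, $\mathcal O^-$ is also obtained by removing the columns $c_k,c_{k+1}$ of $\mathcal O$. In case C it is obtained by replacing the last column $3$ of $\mathcal O$ by $1$. Hence
$$\lambda_{\mathcal O}=\langle a,\nu_0\rangle\cup\lambda_{\mathcal O^-},$$
with $\nu_0=1$ in case A, and $\nu_0=\frac12$ in cases B and C.

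In case A the orbit $\mathcal O^+$ is basic, so Remark 6.2 applies. By Lemma 5.3, it suffices in all cases to find $\eta^-$ such that $\pi(\mathcal O,\eta)$ is a constituent of
$$X=\operatorname{ind}\big(\chi_{\nu_0,\nu_0}\circ\det\otimes\pi(\mathcal O^-,\eta^-)\big).$$
Let $B$ be the algebra obtained for $\eta^-=1$ (Remark 5.2), and put $J=J(\lambda_{\mathcal O})$. We apply $\dagger$ at $e\in\mathcal O$.

**First step: the slice.** The boundary of $\mathcal O^-$ has codimension at least $4$, so $\mu(Y\smallsetminus Y^0)$ has dimension less than $\dim\mathcal O$. It therefore misses $\Sigma$, and $\widetilde S=\mu^{-1}(\Sigma)$ is a smooth surface.

Since $\mu$ is birational, $\widetilde S$ is the disjoint union of resolutions $\widetilde S_i$ of the components $S_i$ of $S$. Each $S_i$ is a cone of type $A_1$. Hence $\widetilde S_i$ is simply connected and $\mathbb C[\widetilde S_i]=\mathbb C[S_i]$. The flat bundle $\mathcal F$ thus has a nowhere vanishing section $v_i$ on $\widetilde S_i$, unique up to a scalar. By Lemma 5.1 and smooth base change,
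$$\mathrm{gr}\,B_\dagger=\prod_i\mathbb C[S_i],\qquad\mathrm{gr}\,X_\dagger=\bigoplus_i\mathbb C[S_i]\,v_i .$$

The idempotents $\varepsilon_i$ of this product lie in the lowest filtration step of $B_\dagger$. For $i\neq j$ we have $\mathrm{gr}(\varepsilon_iB_\dagger\varepsilon_j)=0$, so the $\varepsilon_i$ are central. Thus $B_\dagger=\prod B_i$.

Each map $\mathcal W\to B_i$ is surjective, because $\mathbb C[\Sigma]\to\mathbb C[S_i]$ is. Each $\varepsilon_iX_\dagger$ is free over $B_i$ on its lowest filtration step $\mathbb Cv_i$.

**Second step: a finite-dimensional quotient.** The kernel of $U\to B$ is a proper ideal with infinitesimal character $\lambda_{\mathcal O}$, so it lies in $J$. The intersection of the kernels of the maps $\mathcal W\to B_i$ therefore lies in $J_\dagger$.

The ideal $J_\dagger$ has codimension one, so it is prime. It must contain one of these kernels, say the first. Then $B_1/J_\dagger B_1=\mathbb C$.

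Let $R_1$ be the stabilizer of $S_1$ in $R$, and let $\xi$ be the character by which it acts on $v_1$. The $R$-module
$$(X/JX)_\dagger=X_\dagger/J_\dagger X_\dagger$$
contains $\mathrm{Ind}_{R_1}^R\xi$. By (2.1), the constituents of $X/JX$ are among the $\pi(\mathcal O,\eta')$. It follows that $\pi(\mathcal O,\eta)$ is a constituent of $X$ as soon as $\eta|_{R_1}=\xi$.

**Third step: the character $\xi$.** The group $R^0$ is semisimple, so $\xi$ is trivial on it. We have $R_1=R$ in cases A and C. In case B, $R_1$ consists of the elements whose $k$-th component lies in $\mathrm{SO}_4$.

Let $V_k\subset V$ be the sum of the blocks of size $k$. There is a point $x\in S_1\cap\mathcal O^+$ which preserves $V_k$ and agrees with $e$ on $V_k^\perp$. In cases A and B any point of $S_1\smallsetminus\{e\}$ will do. In case C we take a point of type $(k+2,k-1,k-1)$ in the slice at $e|_{V_k}$.

The reflections $s_j$ with $j\ne k$ fix $x$, and $\varphi$ is given on them by (3.2). In case C we represent the class of $s_k$ by $-1\in\mathrm O_3$. This element also fixes $x$, and $\varphi$ sends it to the class of $s_k$.

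Evaluating $v_1$ at the point above $x$, we obtain $\xi=\eta^-\circ\varphi$, where $\varphi:R_1/R^0\to A(\mathcal O^-)$ is defined by these formulas. This map is injective except in case A with $k<r$, where its kernel is $\{1,z_k\}$. By hypothesis $\eta$ is trivial on the kernel. Hence $\eta|_{R_1}=\eta^-\circ\varphi$ for some $\eta^-$. ∎

## 8. Proof of Theorem 4.3

### 8.1. A result on extensions

**Proposition 8.1.** *Let $\mathcal O$ be rigid, and suppose that $\pi=\pi(\mathcal O,\eta)$ satisfies (a), (b) and (c). Then $\mathrm{Ext}^1(\pi,\pi')=0$ for every $\pi'\in\widehat G$.*

*Proof.* Suppose that $\mathrm{Ext}^1(\pi,\pi')\ne0$. Then $\pi'$ has infinitesimal character $(\lambda_{\mathcal O},\lambda_{\mathcal O})$. By Theorem 4.2 and Lemma 5.1(ii),
$$\pi'\simeq\operatorname{ind}\tau,\qquad \tau=\chi\otimes\pi(\mathcal O^-,\eta^-),$$
with $P$ adapted. Let $\mathcal O^+$ be the induced orbit. By (2.1), $\mathcal O\subset\overline{\mathcal O^+}$.

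We fix a $G$-equivariant filtered free resolution $U\otimes F_\bullet$ of $\pi$ whose associated graded resolves $\mathrm{gr}\,\pi$.

**First step: $\mathcal O^+\ne\mathcal O$.** Suppose otherwise. By rigidity $P=G$, and $\pi'=\pi(\mathcal O,\eta^-)$. The resolution shows that there is a nonsplit equivariant extension of $\Gamma(\mathcal O,\mathcal L_\eta)$ by $\Gamma(\mathcal O,\mathcal L_{\eta^-})$ as $\mathbb C[\mathfrak g]$-modules.

This extension remains nonsplit off the boundary of $\mathcal O$. Indeed, a retraction onto $\mathcal L_{\eta^-}$ there would give a global one on taking sections.

Off the boundary, the ideal of $\mathcal O$ acts on the extension through an equivariant map from the conormal bundle to $\mathcal L_\eta^{-1}\otimes\mathcal L_{\eta^-}$. At $e$ this map is a $G_e^0$-invariant linear form on $\mathfrak g^e$. By Yakimova's theorem [Y], $\mathfrak g^e=[\mathfrak g^e,\mathfrak g^e]$ for a rigid nilpotent element of a classical Lie algebra. So the form is zero.

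The extension is then given by a two-dimensional representation of $G_e$ in which $G_e^0$ acts unipotently. As $\mathfrak g^e$ is perfect, $G_e^0$ acts trivially, and the extension splits. This is a contradiction.

**Second step: $\dim\mathcal O^+=\dim\mathcal O+2$.** Put $M=M(\tau)$ and $Z=\overline{\mathcal O^-}+\mathfrak n$. We have $2\dim Z=\dim\mathcal O^++\dim\mathcal O^-$. For nilpotent orbits $\mathcal O_1\subset\mathfrak g$ and $\mathcal O_2\subset\mathfrak l$, Lusztig's estimate [Lu, Prop. 1.2] gives
$$2\dim\big(\mathcal O_1\cap(\mathcal O_2+\mathfrak n)\big)\le\dim\mathcal O_1+\dim\mathcal O_2 .$$
Hence
$$\operatorname{codim}_Z(Z\cap\overline{\mathcal O_1})\ \ge\ \tfrac12(\dim\mathcal O^+-\dim\mathcal O_1). \tag{8.1}$$
Since $\mathrm{gr}\,M$ is maximal Cohen–Macaulay on $Z$, we get $H^0_{\overline{\mathcal O}}(\mathrm{gr}\,M)=0$. Therefore $\mathrm{Hom}_{\mathbb C[\mathfrak g]}(\mathrm{gr}\,\pi,\mathrm{gr}\,M)=0$. In the filtered complex $\mathrm{Hom}(F_\bullet,M)$, the first differential is thus injective and strict.

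By Lemma 5.1(i) there is a nonsplit extension of $\pi$ by $M$ as $(U,P)$-modules. It does not split over $U$, because a splitting would be unique and hence $P$-equivariant. So it defines a nonzero $P$-invariant class in $H^1(\mathrm{Hom}(F_\bullet,M))$.

Take a cocycle of least filtration degree in this class. By strictness, the class of its symbol does not depend on the choice, so it is $P$-invariant. By minimality it is nonzero. We obtain a nonzero $P$-invariant element
$$\Phi\in\mathrm{Ext}^1_{\mathbb C[\mathfrak g]}(\mathrm{gr}\,\pi,\mathrm{gr}\,M)=\mathrm{Hom}_{\mathbb C[\mathfrak g]}\big(\mathrm{gr}\,\pi,\ H^1_{\overline{\mathcal O}}(\mathrm{gr}\,M)\big). \tag{8.2}$$
In particular $Z\cap\overline{\mathcal O}$ has codimension one in $Z$, and (8.1) gives the claim.

By Lemma 3.1 and hypotheses (a) and (b), we are in case A, at some index $k<r$.

**Third step: the inducing data.** We claim that either $P=G$, or $L$ has a single general linear factor and $\mathcal O^-$ comes from $\mathcal O^+$ by the deletion of type (I) at $k$.

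Apply deletions to $\mathcal O^-$ until a rigid orbit $\mathcal O_0$ is reached. Then $\mathcal O^+$ is induced from $\mathcal O_0$ on a Levi subgroup $\prod\mathrm{GL}_{a_i}\times G_0$, whose general linear factors include those of $L$. Comparing infinitesimal characters and using (4.1), we see that $\lambda_{\mathcal O}$ is the union of $\lambda_{\mathcal O_0}$ and of segments of lengths $a_i$.

Put $c=c_k-1$, so that $c\ge2$. The columns of the two orbits are
$$\mathcal O:\ \dots,\,c_{k-1},\ c+1,\ c-1,\ c_{k+2},\,\dots\qquad\quad\mathcal O^+:\ \dots,\,c_{k-1},\ c,\ c,\ c_{k+2},\,\dots$$
Because $\mathcal O$ is rigid, the only deletions available in $\mathcal O^+$ are:

- the pair $(c,c)$;
- the pair $(c+2,c)$, if $k\geq 2$ and $m_{k-1}=1$;
- the pair $(c,c-2)$, if $m_{k+1}=1$.

The first leads to a rigid orbit. Each of the last two can be followed only by the other, after which the orbit is rigid. So the list $(a_i)$ is one of
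$$(c),\qquad(c+1),\qquad(c-1),\qquad(c+1,c-1).$$

In every case, the columns of $\mathcal O_0$ with the parity of $c+1$ are those of $\mathcal O$ other than $c_k$ and $c_{k+1}$, and they keep their types. Hence $\lambda_{\mathcal O}$ has exactly $c$ more coordinates in $\frac{c+1}2+\mathbb Z$ than $\lambda_{\mathcal O_0}$ has. A segment lies in a single class modulo $\mathbb Z$, so $c$ is a sum of some of the $a_i$. This forces $(a_i)=(c)$, and the claim follows.

We deduce the following statement.

**(8.3)** If $x\in\mathcal O^+$ and $y\in\mu^{-1}(x)$, then $G_x^0$ fixes $y$ and acts trivially on $\mathcal F_y$.

This is clear if $P=G$. Otherwise $G_x^0$ acts on $\mathcal F_y$ by a power of the determinant on $E=\ker x\cap\operatorname{im}x^k$. As a module for the reductive centralizer of $x$, the space $E$ is a sum of standard representations of orthogonal and symplectic groups. So this determinant takes only the values $\pm1$ on $G_x$, and it is trivial on $G_x^0$.

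**Fourth step: the sign.** The module $H^1_{\overline{\mathcal O}}(\mathrm{gr}\,M)$ has no nonzero section supported on a closed subset $Z'$ of codimension at least $2$ in $Z$. Indeed, such sections form $H^1_{Z'}(\mathrm{gr}\,M)$, which is zero.

The complement of $\mathcal O^-+\mathfrak n$ in $Z$ has codimension at least $2$. By (8.1), so does the intersection of $Z$ with the boundary of $\mathcal O$. Hence $\Phi$, regarded as a $G$-equivariant map of sheaves on $Y$, is nonzero at some point of $Y^0\cap\mu^{-1}(\mathcal O)$.

Put $\widetilde S=Y^0\cap\mu^{-1}(\Sigma)$ and $D=\widetilde S\cap\mu^{-1}(e)$. The map $G\times\widetilde S\to Y^0$ is smooth, and its image contains $Y^0\cap\mu^{-1}(\mathcal O)$. So $\widetilde S$ is a smooth surface in which $D$ is nowhere dense. The restriction of $\mathrm{gr}\,\pi$ to $\Sigma$ is the line $\eta$ at $e$. By flat base change, $\Phi$ yields a nonzero section of $\mathcal H^1_D(\mathcal F|_{\widetilde S})$ on which $R$ acts by $\eta$.

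Let $z\in R$ be the product of $z_k$ with the element $-1$ of the factor $\mathrm{Sp}_2$ at $k$. Then $\eta(z)=\eta(z_k)$, and $z$ fixes every point of $S=e+\mathcal N$.

Let $x\in S\smallsetminus\{e\}$. Under $x$, the space $V_k$ splits into blocks of sizes $k+1$ and $k-1$. Thus $z$ acts by $-1$ on two blocks of $x$ of size $k+1$ and on two of size $k-1$, and by $1$ on the others. Therefore
$$z\in\mathrm{SO}_{m_{k+1}+1}\times\mathrm{SO}_{m_{k-1}+1}\subset G_x^0,$$
where the second factor is omitted if $k=1$.

By (8.3), $z$ acts trivially on $\widetilde S\smallsetminus D$ and on the line bundle $\mathcal F$ above it. By density it acts trivially on $\widetilde S$ and on $\mathcal F|_{\widetilde S}$, hence on $\mathcal H^1_D(\mathcal F|_{\widetilde S})$. We conclude that $\eta(z_k)=1$, which contradicts (c). ∎

### 8.2. End of the proof

Let $\pi\in\widehat G$ be isolated. By Theorem 4.2 and Proposition 6.1, $\pi=\pi(\mathcal O,\eta)$ with $\mathcal O$ rigid. Proposition 7.1 then gives the three conditions:

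- case B gives (a);
- case C, and case A with $k=r$, give (b);
- case A with $k<r$ gives (c).

Conversely, if $\mathcal O$ is rigid and (a), (b), (c) hold, then $\pi(\mathcal O,\eta)$ is isolated by Proposition 8.1 and Lemma 2.1. ∎

## 9. Some complements

### 9.1. The converse of Vogan's criterion

**Corollary 9.1.** *A representation $\pi\in\widehat G$ is isolated if and only if $\mathrm{Ext}^1(\pi,\pi')=0$ for every $\pi'\in\widehat G$.*

*Proof.* One direction is Lemma 2.1. The other follows from Theorem 4.3 and Proposition 8.1. ∎

### 9.2. Isolated points in Arthur packets

**Corollary 9.2.** *An isolated representation $\pi(\mathcal O,\eta)$ belongs to an Arthur packet if and only if $c_k\equiv N \pmod 2$ for all $k\le r$.*

*Proof.* Moeglin and Renard [MR, §6 and Thm. 10.1] show that every member of an Arthur packet is unitarily induced from a member of a unipotent packet of good parity. They also show that the latter packets are those of Barbasch and Vogan [BV].

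An isolated member of an Arthur packet therefore lies in a unipotent packet of good parity. All coordinates of its infinitesimal character are then in $\frac N2+\mathbb Z$. Each nonzero column $c_k$ contributes a coordinate in $\frac{c_k}2+\mathbb Z$, with one exception. The exception is a column equal to $1$ at an orthogonal index, and such a column has the parity of the preceding one. The condition is therefore necessary.

Conversely, suppose that it holds. Take the numbers $c_k+1$ for $k\leq r$ symplectic and $c_k-1$ for $k\leq r$ orthogonal, and add a part $1$ if needed to reach the right total. They form the partition of an orbit of good parity in the dual Lie algebra, whose neutral element is $2\lambda_{\mathcal O}$. Since $J(\lambda_{\mathcal O})$ annihilates $\pi(\mathcal O,\eta)$ on both sides, this representation lies in the corresponding packet. ∎
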